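# A short proof of the classification of two-vertex geometrically irreducible algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of both directions of the classification, due to Bobiński, Schröer and Zwara, of geometrically irreducible algebras with two simple modules. The listed algebras are shown to be geometrically irreducible by an induction based on one rank-one perturbation. Completeness of the list is obtained by intersecting three open sets and solving one quadratic inequality.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Algebras and modules are finite-dimensional. An algebra is *geometrically irreducible* if, for every $d$, each connected component of its variety of $d$-dimensional modules is irreducible.

Let $Q(n)$ be the quiver with vertices $0,1$, a loop $\varepsilon_i$ at each vertex $i$, and arrows $\alpha_1,\dots,\alpha_n\colon 1\to 0$. Put
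$$
A'(n,p,q)=kQ(n)/(\varepsilon_0^p,\varepsilon_1^q),\qquad
A(n,m,l)=A'(n,m,m)\Big/\Big(\sum_{i=0}^{l}\varepsilon_0^{\,l-i}\alpha_1\varepsilon_1^{\,i}\Big).
$$

**Theorem** ([BZ, Theorem 1.1]). *An algebra with exactly two simple modules is geometrically irreducible if and only if it is Morita equivalent to one of the following:*

1. $A(n,m,1)$ *with* $n\ge1$, $m\ge2$;
2. $A(n,m,m-1)$ *with* $n\ge1$, $m\ge2$;
3. $A'(n,p,q)$ *with* $n\ge0$, $p,q\ge1$.

### Previous work

The only earlier proof I know of is spread over four papers.

- Bobiński and Schröer [BS1] determined the possible quivers and showed that projective and injective modules are locally free.
- In [BS2] they proved the "only if" direction and noted that family (3) is geometrically irreducible. They stratify the varieties by Jordan types, compare the dimensions of strata using eleven rank formulas, and normalize the relations by a case analysis in several steps.
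- Bobiński [B] treated family (1). He determines the generic homomorphism for every pair of Jordan types, using a combinatorial canonical decomposition of pairs of partitions. He then shows that only the maximal pair gives an irreducible component.
- Bobiński and Zwara [BZ] deduced family (2) from the main theorem of [B].

### What is new

We prove the whole theorem without assuming any result of these four papers. The two long parts of the earlier proof are replaced as follows.

- Proposition 2 proves the irreducibility theorem of [B] by a one-page induction. Either a Jordan block of maximal size splits off, or the exponent $m$ drops. A line of rank-one perturbations connects the two cases.
- Lemma 5 and the short algebraic argument after it replace the analysis in [BS2]. The lemma says that tensoring with the bimodule between the two vertices preserves the property of having at most one non-free Jordan block. This property alone forces the list.

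We use no stratification by partitions and no normal forms of homomorphisms, and we never compute the dimension of a variety.

Three short steps are known, and are proved here for completeness. Lemma 1 is classical [G]. Corollary 3 is the reduction of [BZ], written in matrices. Lemma 4 and its proof come from [BS1, §3]. The further results of those papers, such as the existence of dense orbits in [B], are not needed and are not reproved.

### Conventions

Every algebra is Morita equivalent to a bound quiver algebra $A=kQ/I$ with $I$ admissible. By Bongartz [Bo], it is geometrically irreducible if and only if the variety $\operatorname{rep}_A(\mathbf d)$ of representations of $(Q,I)$ is irreducible for every dimension vector $\mathbf d$. All the papers above start from this reduction. It is the only result beyond textbook facts that we quote.

We identify a square matrix $X$ satisfying $X^m=0$ with the corresponding $k[x]/(x^m)$-module. Matrices with no rows or no columns are allowed.

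## 2. The listed algebras are geometrically irreducible

For $m\ge1$ and $d,e\ge0$ define
$$
\begin{aligned}
\mathcal N_m(d)&=\{X\in k^{d\times d}: X^m=0\},\\
\mathcal H_m(d,e)&=\{(X,Y,F)\in\mathcal N_m(d)\times\mathcal N_m(e)\times k^{d\times e}: XF=FY\},\\
\mathcal E_m(d,e)&=\Big\{(X,Y,Z)\in\mathcal N_m(d)\times\mathcal N_m(e)\times k^{d\times e}: \sum_{i=0}^{m-1}X^{m-1-i}ZY^i=0\Big\}.
\end{aligned}
$$

**Lemma 1.** *$\mathcal N_m(d)$ is irreducible.*

*Proof.* Take the first $d$ terms of the periodic sequence $1,2,\dots,m,1,2,\dots$, and let $d_c$ be the number of terms equal to $c$. Let $L\subseteq\mathcal N_m(d)$ be the vector space of strictly block upper triangular matrices with block sizes $d_1,\dots,d_m$.

Given $X\in\mathcal N_m(d)$, cut the sequence into consecutive pieces whose lengths are the sizes of the Jordan blocks of $X$. The terms of each piece are distinct. Use them to label the basis vectors of the corresponding block, in such an order that $X$ lowers labels. Sorting the basis by labels conjugates $X$ into $L$. Thus $\mathcal N_m(d)$ is an image of $\mathrm{GL}_d\times L$. ∎

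**Proposition 2.** *$\mathcal H_m(d,e)$ is irreducible.*

*Proof.* We use induction on $m+d+e$. Since $\mathcal H_1(d,e)$ is a vector space, let $m\ge2$. The map $(X,Y,F)\mapsto(Y^{\mathsf T},X^{\mathsf T},F^{\mathsf T})$ is an isomorphism $\mathcal H_m(d,e)\cong\mathcal H_m(e,d)$, so we may assume $e\le d$. If $d<m$, then $\mathcal H_m(d,e)=\mathcal H_{m-1}(d,e)$ and induction applies. So let $d\ge m$.

We have
$$
\mathcal H_m(d,e)=\mathcal U\cup\mathcal U'\cup\mathcal H_{m-1}(d,e),
$$
where $\mathcal U$ is the nonempty open set $X^{m-1}\ne0$ and $\mathcal U'$ is the open set $Y^{m-1}\neq0$. We show that $\mathcal U$ is irreducible and that its closure contains the other two sets. Since $\mathcal U$ is open,

$(*)$ every irreducible subset of $\mathcal H_m(d,e)$ that meets $\mathcal U$ lies in $\overline{\mathcal U}$.

*Step 1: $\mathcal U$ is irreducible.* Put $\Lambda=k[x]/(x^m)$. At a point of $\mathcal U$ the matrix $X$ has a Jordan block of size $m$. After a change of basis, $X=X'\oplus\Lambda$, and $F$ is a pair of homomorphisms $F'\colon Y\to X'$ and $F''\colon Y\to\Lambda$.

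The homomorphisms $Y\to\Lambda$ are exactly the maps
$$
v\longmapsto\sum_{r=0}^{m-1}\psi(Y^{m-1-r}v)\,x^r,\qquad \psi\in(k^e)^*.
$$
Indeed, each such map is $\Lambda$-linear, and any homomorphism is recovered by taking $\psi$ to be its coefficient of $x^{m-1}$. The formula is polynomial in $(Y,\psi)$. Hence $\mathcal U$ is the image of a morphism from
$$
\mathrm{GL}_d\times\mathcal H_m(d-m,e)\times(k^e)^*,
$$
which is irreducible by induction.

*Step 2: $\mathcal U'\subseteq\overline{\mathcal U}$.* If $e<m$, then $\mathcal U'$ is empty. Otherwise it is irreducible by the transpose of Step 1, which did not use $e\le d$. It meets $\mathcal U$ in a point with $F=0$, so $(*)$ applies.

*Step 3: $\mathcal H_{m-1}(d,e)\subseteq\overline{\mathcal U}$.* By induction $\mathcal H_{m-1}(d,e)$ is irreducible. It therefore suffices to find a nonempty open subset of it that lies in $\overline{\mathcal U}$.

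Suppose first that $e=0$ or $e=d$. The open subset of $\mathcal H_m(d,e)$ where $F$ is injective is then isomorphic to $\mathcal N_m(d)\times\mathrm{GL}_e$, and so is irreducible by Lemma 1. It meets both $\mathcal U$ and $\mathcal H_{m-1}(d,e)$, and we are done by $(*)$.

Now let $0<e<d$. Since $d\ge m\ge2$, we can write $m=i+j$ with $1\le i\le e$ and $1\le j\le d-e$. Consider the open subset of $\mathcal H_{m-1}(d,e)$ given by
$$
\operatorname{rk}F=e,\qquad Y^{i-1}\ne0,\qquad \operatorname{rk}\,(F\mid X^{j-1})>e .
$$
It is nonempty. Indeed, $i,j\le m-1$, so we can take the inclusion $Y\to Y\oplus Y'$, where the largest Jordan blocks of $Y$ and $Y'$ have sizes $i$ and $j$.

Let $(X,Y,F)$ be any point of this subset. The subspace $W=\operatorname{Im}F$ is $X$-stable, $X^{i-1}$ is nonzero on $W$, and $X^{j-1}$ is nonzero on $k^d/W$. As $X$ is nilpotent, there are a column vector $u\in W$ and a row vector $\varphi$ vanishing on $W$ such that
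$$
X^{i-1}u\ne0=X^iu,\qquad \varphi X^{j-1}\ne0=\varphi X^j .
$$
Put
$$
X_t=X+t\,u\varphi\qquad(t\in k).
$$
Since $\varphi F=0$, we have $X_tF=FY$. Since $\varphi X^au=0$ for all $a\ge0$, we have
$$
X_t^{\,r}=X^r+t\sum_{a+b=r-1}(X^au)(\varphi X^b).
$$
A summand is nonzero exactly when $a\le i-1$ and $b\le j-1$. As $i+j=m$ and $X^{m-1}=0$, it follows that
$$
X_t^{\,m}=0,\qquad X_t^{\,m-1}=t\,(X^{i-1}u)(\varphi X^{j-1}).
$$
Thus $(X_t,Y,F)\in\mathcal U$ for all $t\neq0$, and so $(X,Y,F)\in\overline{\mathcal U}$. ∎

**Corollary 3.** *$\mathcal E_m(d,e)$ is irreducible.*

*Proof.* The equations of $\mathcal E_m(d,e)$ say exactly that
$$
\begin{pmatrix}X&Z\\0&Y\end{pmatrix}^{m}=0,
$$
so we regard its points as block upper triangular matrices.

For $(T,X,F)\in\mathcal H_m(d+e,d)$, let $G_F$ be the square matrix obtained by appending to $F$ the last $e$ standard basis vectors of $k^{d+e}$. Let $\Omega$ be the open set where $G_F$ is invertible. Since $\operatorname{Im}F$ is $T$-stable,
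$$
(T,X,F)\longmapsto G_F^{-1}TG_F
$$
is a morphism $\Omega\to\mathcal E_m(d,e)$. It is surjective: given a block upper triangular $T$ with $T^m=0$, take its upper left block as $X$ and take $F=\binom{I_d}{0}$. By Proposition 2, $\Omega$ is irreducible, hence so is its image. ∎

**Proof of the "if" direction.** Up to a factor that is an affine space, the variety of representations with dimension vector $(d,e)$ is

- $\mathcal H_m(d,e)$ for $A(n,m,1)$, after replacing $Y$ by $-Y$;
- $\mathcal E_m(d,e)$ for $A(n,m,m-1)$;
- $\mathcal N_p(d)\times\mathcal N_q(e)$ for $A'(n,p,q)$.

All of these are irreducible. ∎

## 3. There are no others

Let $A=kQ/I$ have two vertices, and suppose that every $\operatorname{rep}_A(d,e)$ is irreducible. We use this hypothesis only in the following form: *finitely many nonempty open subsets of $\operatorname{rep}_A(d,e)$ have a common point.*

**Lemma 4.** *There are $p,q\ge1$ and a bimodule $M$ such that*
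$$
A\cong\begin{pmatrix}\Lambda&M\\0&\Gamma\end{pmatrix},\qquad \Lambda=k[x]/(x^p),\quad\Gamma=k[y]/(y^q).
$$

*Proof.* Suppose there are arrows $\alpha\colon1\to0$ and $\beta\colon0\to1$. The conditions $\alpha\ne0$ and $\beta\ne0$ define nonempty open subsets of $\operatorname{rep}_A(1,1)$. They are disjoint because $\alpha\beta$ is nilpotent, a contradiction. So, after renumbering the vertices, $A$ is upper triangular with local diagonal algebras.

Let $B$ be one of these local algebras, and let $s=\dim B$. We may assume $s\ge2$. The representation varieties of $B$ are among those of $A$, so they are irreducible. Having simple top and having simple socle are open conditions. A module with simple top is a quotient of $B$, and a module with simple socle embeds in $B^*=\operatorname{Hom}_k(B,k)$.

In dimension $s$, the module $B$ has simple top and $B^*$ has simple socle. So some module of dimension $s$ has both properties, and this gives $B\cong B^*$.

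In dimension $s-1$, the module $B/\operatorname{soc}B$ has simple top and $\operatorname{rad}B$ has simple socle. Again some module has both properties. It embeds in $B^*\cong B$ with codimension one, so it is isomorphic to $\operatorname{rad}B$. Thus $\operatorname{rad}B/\operatorname{rad}^2B$ is one-dimensional, and $B\cong k[x]/(x^s)$. ∎

We view $M$ as a module over
$$
R=\Lambda\otimes_k\Gamma=k[x,y]/(x^p,y^q).
$$
The algebra $A'(n,p,q)$ corresponds to $M=R^n$. The algebra $A(n,m,l)$ corresponds to $p=q=m$ and
$$
M=R^{n-1}\oplus R\Big/\Big(\sum_{i=0}^l x^{l-i}y^i\Big).
$$

Call a $k[x]/(x^p)$-module *almost free* if at most one of its Jordan blocks has size less than $p$. In each dimension there is exactly one almost free module up to isomorphism, and its direct summands are almost free. For $X\in\mathcal N_p(d)$ the number of blocks of size less than $p$ is $d-\operatorname{rk}X-\operatorname{rk}X^{p-1}$. So being almost free is an open condition.

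**Lemma 5.** *If $U$ is an almost free $\Gamma$-module, then $M\otimes_\Gamma U$ is an almost free $\Lambda$-module. The same holds with $\Lambda$ and $\Gamma$ interchanged.*

*Proof.* An $A$-module consists of a $\Lambda$-module $V'$, a $\Gamma$-module $U'$ and a $\Lambda$-linear map $\mu\colon M\otimes_\Gamma U'\to V'$. In $\operatorname{rep}_A(\dim (M\otimes_\Gamma U),\dim U)$ consider the three open conditions
$$
V'\text{ is almost free},\qquad U'\text{ is almost free},\qquad \mu\text{ is surjective}.
$$
The first two can be satisfied with $\mu=0$. The third is satisfied by $(M\otimes_\Gamma U,U,\mathrm{id})$. So some module satisfies all three. For this module $U'\cong U$, so $\mu$ is a surjection between spaces of equal dimension. Hence $M\otimes_\Gamma U\cong V'$ is almost free.

For the last assertion, apply this to $A^{\mathrm{op}}$. Its representation varieties are isomorphic to those of $A$ by transposition. ∎

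Taking $U=\Gamma^2$ shows that $M\oplus M$ is almost free over $\Lambda$, so $M$ has no non-free block. We may also take $U=\Gamma/(y^j)$. Together with the symmetric statements, this gives:

**(a)** $M$ is free over $\Lambda$ and free over $\Gamma$.

**(b)** For every $j$, the module $M/y^jM$ is almost free over $\Lambda$, and $M/x^jM$ is almost free over $\Gamma$.

**Proof of the "only if" direction.** We determine $M$ from (a) and (b).

*Step 1: $M$ is the sum of a free $R$-module and a cyclic one.* By (b),
$$
M/yM\cong\Lambda^a\oplus\Lambda/(x^l)\qquad\text{with } a\ge0,\ 0\le l<p.
$$
Lifting the generators of $\Lambda^a$ gives an $R$-linear map $R^a\to M$. This is a map of free $\Gamma$-modules that is injective modulo $y$, so it is injective. It splits because $R$ is self-injective. Hence
$$
M\cong R^a\oplus N,\qquad N/yN\cong\Lambda/(x^l).
$$
By Nakayama's lemma, $N$ is a cyclic $R$-module. If $l=0$, then $N=0$ and $A\cong A'(a,p,q)$. From now on let $0<l<p$.

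*Step 2: $p=q$ and $l\in\{1,p-1\}$.* The summand $N$ inherits (a) and (b). Its rank over $\Gamma$ is $l$. Let $h$ be its rank over $\Lambda$. Then
$$
hp=\dim N=lq,
$$
so $0<h<q$. The cyclic $\Gamma$-module $N/xN$ has dimension $h$, so it is isomorphic to $\Gamma/(y^h)$.

The $\Lambda$-module $N/y^hN$ has dimension $hl$. Its reduction modulo $x$ is $N/xN$, so it has exactly $h$ Jordan blocks. By (b), at least $h-1$ of them have size $p$. Therefore
$$
(h-1)p<hl .
$$
Multiplying by $q/p$ gives $(h-1)q<h^2$, that is,
$$
(h-1)(q-1-h)<1 .
$$
Both factors are nonnegative integers, so $h\in\{1,q-1\}$. By symmetry, $l\in\{1,p-1\}$. The equal fractions $h/q$ and $l/p$ are therefore both in lowest terms. Hence
$$
p=q=:m\ge2,\qquad h=l\in\{1,m-1\}.
$$

*Step 3: the relation.* Let $w$ generate $N$. The elements $w,xw,\dots,x^{l-1}w$ give a basis of $N/yN$, so they form a $\Gamma$-basis of $N$. Thus $N\cong\Gamma[x]/(g)$, where $g$ is monic of degree $l$ and $g\equiv x^l \pmod y$. Since $x^m$ kills $N$, the polynomial $g$ divides $x^m$ in $\Gamma[x]$.

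If $l=1$, then $g=x+z$ with $z\in y\Gamma$. If $l=m-1$, then $x^m=(x-z)g$ with $z\in y\Gamma$. In this case $z^m=0$, so $g$ is the quotient of $x^m-z^m$ by the monic polynomial $x-z$. In both cases
$$
g=\sum_{i=0}^l x^{l-i}z^i,\qquad z\in y\Gamma .
$$

Finally, $\Gamma/(z^l)\cong N/xN$ has dimension $h=l$. If $z$ were in $y^2\Gamma$, this dimension would be at least $\min(2l,m)>l$. So $z$ generates the maximal ideal of $\Gamma$, and we may use $z$ as the generator of $\Gamma$ in place of $y$. Then
$$
M\cong R^a\oplus R\Big/\Big(\sum_{i=0}^l x^{l-i}y^i\Big),
$$
and $A\cong A(a+1,m,l)$ with $l\in\{1,m-1\}$. This completes the proof of the theorem. ∎
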